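\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\lts}{\mathcal{S}}
\newcommand{\states}{\mathsf{S}}
\newcommand{\sinit}{s_{\mathsf{init}}}
\newcommand{\lbl}{\mathsf{lbl}}
\newcommand{\cyl}{\mathsf{Cyl}}
\newcommand{\bad}{\mathsf{Bad}}
\newcommand{\f}{\mathop{\mathsf{F}}\nolimits}
\newcommand{\fpinf}{\mathop{\mathsf{F}_{\mathsf{P}}^{\infty}}\nolimits}
\newcommand{\agaf}{\mathop{\mathsf{AG}\,\mathsf{AF}}\nolimits}
\newcommand{\fpLTL}{\mathcal{L}(\mathsf{F}_{\mathsf{P}}^{\infty})}
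\newcommand{\fpLTLplus}{\mathcal{L}^{+}(\mathsf{F}_{\mathsf{P}}^{\infty})}
\newcommand{\asMod}{\models_{\mathsf{AS}}}
\newcommand{\conp}{\mathsf{coNP}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\poly}{\mathsf{PTIME}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\title{Promptness and chains in Muller LTL formulas:\\ a short proof of coNP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prompt Muller formulas are built from literals, conjunction, disjunction, and an operator asking that a property recur with bounded gaps. Busatto-Gaston, Oualhadj, Tible and Varacca proved that their universal model checking problem is coNP-complete. Their upper bound rests on nested pumpings of runs and on a small witness property.

We give a short proof that needs neither. Call a set of states a \emph{chain} if its states are pairwise comparable for reachability. The states of a run form a chain, and on a chain the prompt operator can be read as the CTL operator $\agaf$. It is therefore enough to guess a chain and label its states.

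The same argument recovers the equivalence of fair and universal model checking. It also lowers the bound for universal model checking of \emph{initialized} formulas from coNP to polynomial time, which settles a question left open by these authors.
\end{abstract}

\section{Introduction}

Model checking a formula of Linear Temporal Logic (LTL) against a finite system is $\pspace$-complete. This holds for the \emph{universal} problem, which concerns all runs~\cite{SC85}, and for the \emph{fair} problem, which concerns almost all runs~\cite{CY95}. Both become easier for \emph{Muller formulas}, whose only temporal operator is ``infinitely often'': the first is $\conp$-complete and the second is in $\poly$~\cite{EL87,SVV07}.

\paragraph{Prompt formulas}
Prompt LTL, due to Kupferman, Piterman and Vardi~\cite{KPV09}, asks for a bound on waiting times that is common to all runs. Busatto-Gaston, Oualhadj, Tible and Varacca~\cite{BOTV24} studied its Muller fragment, in which $\fpinf\psi$ says that $\psi$ recurs with gaps no longer than the bound. Their main theorem is that universal model checking for this fragment is $\conp$-complete.

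The difficult half is the upper bound. The proof in~\cite{BOTV24}, the only one we know of, transforms a given counterexample. It first pumps the run so as to defeat larger bounds, which requires ordering the pumpings, merging them, and showing that they preserve the failure of nested subformulas. It then attaches a set of positions to each subformula and shortens the run around these positions. The two steps take a dozen lemmas and propositions.

\paragraph{A branching-time reading}
In a finite system, a long stretch of states that violate $\psi$ contains a cycle, and a cycle yields stretches of every length. This suggests reading $\fpinf\psi$ as the CTL formula $\agaf\psi$, which says that no cycle of states violating $\psi$ is reachable. In general this reading is wrong.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,thick,initial text=,
  every state/.style={minimum size=7mm,inner sep=1pt}]
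  \node[state,initial] (s) at (0,0) {$s$};
  \node[state] (a) at (1.8,0.7) {$a$};
  \node[state] (b) at (1.8,-0.7) {$b$};
  \path[->] (s) edge (a) (s) edge (b)
            (a) edge[loop right] (a) (b) edge[loop right] (b);
  \node[state,initial] (t) at (6,0) {$s$};
  \node[state] (c) at (7.8,0.7) {$a$};
  \node[state] (d) at (7.8,-0.7) {$b$};
  \path[->] (t) edge (c) (t) edge (d) (c) edge (d)
            (c) edge[loop right] (c) (d) edge[loop right] (d);
\end{tikzpicture}
\caption{Two systems in which $A$ labels only $a$ and $B$ labels only $b$.}
\label{fig:chain}
\end{figure}

\begin{example}\label{ex:chain}
Both systems of Figure~\ref{fig:chain} violate $\agaf A\lor\agaf B$. The left one nevertheless satisfies $\fpinf A\lor\fpinf B$, because no run visits both loops. On the right the loops can be visited in turn, and the run $s\,a^{k+1}b^\omega$ defeats the bound $k$.
\end{example}

Cycles that cannot be visited by the same run turn out to be the only obstacle. The CTL reading is exact on \emph{chains}, that is, on sets of states that are pairwise comparable for reachability.

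\paragraph{Contributions and organisation}
Section~\ref{sec:muller} proves the main theorem of~\cite{BOTV24} from the definitions, with arbitrary nesting of operators. The upper bound takes two lemmas, each a single structural induction. The first shows that the set of states of a counterexample is a chain on which the CTL reading fails (Lem.~\ref{lem:project}). The second builds, from such a chain, a fresh counterexample for any bound (Lem.~\ref{lem:tour}). No run is ever modified, so there is nothing to merge, preserve or shorten.

The other theorems of~\cite{BOTV24} follow from the same two lemmas, and one of them is improved (Table~\ref{tbl:results}). Initialized formulas are treated in Section~\ref{sec:init}.

\begin{table}[ht]
\centering
\caption{Complexity of model checking, in~\cite{BOTV24} and in this paper.}
\label{tbl:results}
\smallskip
\begin{tabular}{|r|c|c|c|}
\hline
 & prompt Muller & \multicolumn{2}{c|}{initialized}\\
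 & \cite{BOTV24}; Thms.~\ref{thm:main}, \ref{thm:fair} & \cite{BOTV24} & Thm.~\ref{thm:init}\\ \hline
Universal & $\conp$-complete & in $\conp$ & in $\poly$\\
Fair & $\conp$-complete & in $\poly$ & in $\poly$\\ \hline
\end{tabular}
\end{table}

Several ingredients are borrowed. The closest precedent is the algorithm of~\cite{BOTV24} for fair model checking of initialized formulas, modelled on~\cite{SVV07}. On a bottom strongly connected component it computes the complements of our sets $\bad$. Its correctness proof concatenates counterexamples inside the component and relies on the small witness property. What is new here is that this labelling is exact on every chain, and that this can be proved directly.

The labelling procedure itself is that of CTL~\cite{CES86}, and repeating a cycle inside a long waiting period is a standard device for prompt logics~\cite{KPV09}. Kuhtz and Finkbeiner~\cite{KF11} use the component structure of a system to obtain $\conp$ bounds for full LTL on restricted systems. Unrolling each component into successive copies is akin to Segerberg's bulldozing of clusters in modal logic (see~\cite[Section~4.5]{BRV01}). Our lower bound is a trimmed version of the reduction in~\cite{BOTV24}, whose gadget is in the style of~\cite{SC85}.

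\section{Preliminaries}

\paragraph{Labelled transition systems}
An \emph{LTS} $\lts=\langle\states,\sinit,\mathsf{T},\lbl\rangle$ consists of a finite set of states $\states$, an initial state $\sinit$, transitions $\mathsf{T}\subseteq\states\times\states$, and a map $\lbl$ from states to sets of atomic propositions. A \emph{run} is an infinite path $\rho=\rho[0]\rho[1]\cdots$, and it is \emph{initial} if $\rho[0]=\sinit$. We write $\rho[p..]$ for its suffix from position $p$, and $\cyl(\pi)$ for the set of runs that begin with the finite path $\pi$. A \emph{factor} of a path is a block of consecutive states. A \emph{cycle} is a nonempty finite path with a transition from its last state to its first; it need not be simple.

Let $U\subseteq\states$. A path is \emph{in $U$} if all its states belong to $U$. A state $s$ \emph{reaches $t$ in $U$} if some path in $U$, possibly with no transition, leads from $s$ to $t$. A \emph{component of $U$} is a strongly connected component of the graph induced by $U$ that contains a cycle. Thus every cycle in $U$ lies in a component of $U$.

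\paragraph{The prompt Muller fragment}
The formulas of $\fpLTL$ are given by
\[
\varphi::=\alpha\mid\lnot\alpha\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\fpinf\varphi\ ,
\]
where $\alpha$ is an atomic proposition. The \emph{depth} of a formula is its nesting depth of $\fpinf$. Formulas are evaluated on a run $\rho$ and a bound $k\in\mathbb{N}$. Literals are read on $\lbl(\rho[0])$, the connectives have their usual meaning, and $(\rho,k)\models\fpinf\psi$ if for every $i\geq0$ there is $j\in[i,i+k]$ with $(\rho[j..],k)\models\psi$.

When $\rho$ and $k$ are fixed, we say that $\varphi$ \emph{fails at $p$} if $(\rho[p..],k)\not\models\varphi$. Hence
\begin{equation}\label{eq:window}
\fpinf\psi\text{ fails at }p\quad\text{iff}\quad
\psi\text{ fails at each of }i,\dots,i+k\text{ for some }i\geq p.
\end{equation}

\begin{problem}[Universal model checking]
Given $\lts$ and $\varphi$, decide whether some bound $k$ satisfies $(\rho,k)\models\varphi$ for all initial runs $\rho$. If so, we write $\lts\models\varphi$.
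\end{problem}

\paragraph{Fairness}
When discussing fairness, and only then, we assume that every state has a successor. Choosing successors uniformly at random turns $\lts$ into a Markov chain, in which $\cyl(\pi)$ has positive probability for every finite path $\pi$ from $\sinit$.

\begin{problem}[Fair model checking]
Given $\lts$ and $\varphi$, decide whether some bound $k$ satisfies $(\rho,k)\models\varphi$ for almost all initial runs $\rho$. If so, we write $\lts\asMod\varphi$.
\end{problem}

In both problems the system and the formula are part of the input.

\section{Prompt Muller formulas}\label{sec:muller}

This section gives the new proof of the following theorem of~\cite{BOTV24}.

\begin{theorem}\label{thm:main}
Universal model checking for $\fpLTL$ is $\conp$-complete.
\end{theorem}

\subsection{From a counterexample to a chain}

\begin{definition}[Chain]
A set $U\subseteq\states$ is a \emph{chain} if every state of $U$ has a successor in $U$ and, for all $s,t\in U$, one of $s,t$ reaches the other in $U$.
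\end{definition}

The set of states visited by a run is a chain, and so is every component.

\begin{definition}[Bad states]
For $U\subseteq\states$ and $\varphi\in\fpLTL$, define $\bad_U(\varphi)\subseteq U$ by
\begin{align*}
\bad_U(\ell)&=\{s\in U\mid\text{the literal $\ell$ is false at }s\},\\
\bad_U(\psi_1\lor\psi_2)&=\bad_U(\psi_1)\cap\bad_U(\psi_2),\\
\bad_U(\psi_1\land\psi_2)&=\bad_U(\psi_1)\cup\bad_U(\psi_2),\\
\bad_U(\fpinf\psi)&=\{s\in U\mid s\text{ reaches in $U$ a cycle whose states all lie in }\bad_U(\psi)\}.
\end{align*}
\end{definition}

No bound appears in this definition. On a chain, it describes the states that violate the CTL formula obtained by replacing $\fpinf$ with $\agaf$. The sets are computed bottom-up in polynomial time: in the last clause, find the components of $\bad_U(\psi)$ and search backwards from them in $U$.

\begin{lemma}\label{lem:project}
Let $\rho$ be a run in $U$ and let $k\geq|U|$. If $\varphi$ fails at $p$, then $\rho[p]\in\bad_U(\varphi)$.
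\end{lemma}

\begin{proof}
We use structural induction on $\varphi$. The cases of literals, $\lor$ and $\land$ are immediate. If $\fpinf\psi$ fails at $p$, then by~\eqref{eq:window} and the induction hypothesis, the states $\rho[i],\dots,\rho[i+k]$ lie in $\bad_U(\psi)$ for some $i\geq p$. Two of them coincide, since $k+1>|U|$. This gives a cycle in $\bad_U(\psi)$, which $\rho[p]$ reaches in $U$ by following $\rho$.
\end{proof}

\subsection{From a chain to counterexamples}

For the converse, we visit the components of the chain in order and exhibit in each of them \emph{every} path of $k+1$ states. We do so once per level of nesting, so that the failures needed by inner subformulas are still ahead when an outer one needs them.

\begin{lemma}\label{lem:tour}
Let $U$ be a chain, let $s\in\bad_U(\varphi)$, and let $k\in\mathbb{N}$. There is a finite path $\pi$ in $U$, starting at $s$, such that $(\rho,k)\not\models\varphi$ for every $\rho\in\cyl(\pi)$.
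\end{lemma}

\begin{proof}
Let $K_1,\dots,K_r$ be the components of $U$ that $s$ reaches in $U$. As $U$ is a chain, $r\geq1$ and we can number them so that $K_a$ reaches $K_b$ in $U$ iff $a\leq b$. For each $a$, choose a cycle $\tau_a$ in $K_a$ that has every path of $k+1$ states in $K_a$ as a factor. Such a cycle exists because $K_a$ is strongly connected: join these finitely many paths one after another and return to the start. Fix $d\geq1$ no smaller than the depth of $\varphi$, and put
\[
\pi=s\;u_1\,\tau_1^{\,d}\;u_2\,\tau_2^{\,d}\;\cdots\;u_r\,\tau_r^{\,d}\ ,
\]
where the $u_a$ are possibly empty connecting paths in $U$.

Give \emph{rank} $d$ to position $0$. For each $a$, give the $d$ copies of $\tau_a$ the ranks $d-1,\dots,0$ from left to right, and give each position in a copy the rank of that copy. Fix $\rho\in\cyl(\pi)$. We prove the following claim, whose instance $p=0$, $\psi=\varphi$ is the lemma.
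\begin{quote}
\emph{If $p$ has rank $e$, $\psi$ has depth at most $e$, and $\rho[p]\in\bad_U(\psi)$, then $\psi$ fails at $p$.}
\end{quote}
We use structural induction on $\psi$. The cases of literals, $\lor$ and $\land$ are immediate. Let $\psi=\fpinf\chi$, so that $e\geq1$ and $\chi$ has depth at most $e-1$. The state $\rho[p]$ reaches in $U$ a cycle $C$ in $\bad_U(\chi)$, and $C$ lies in some $K_b$.

The copy of $\tau_b$ of rank $e-1$ comes after $p$. This is clear if $p=0$. Otherwise $p$ lies in the copy of rank $e$ of some $\tau_a$, and $a\leq b$ because $K_a$ reaches $K_b$ in $U$.

That copy of $\tau_b$ has the first $k+1$ states of $C^\omega$ as a factor. These occupy $k+1$ consecutive positions of rank $e-1$ and belong to $\bad_U(\chi)$. By the induction hypothesis, $\chi$ fails at each of these positions. By~\eqref{eq:window}, $\psi$ fails at $p$.
\end{proof}

The path $\pi$ may be exponentially long. This is harmless, since no algorithm will construct it.

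\subsection{Universal model checking}

\begin{proposition}\label{prop:char}
For an LTS $\lts$ and $\varphi\in\fpLTL$, the following are equivalent.
\begin{enumerate}
\item $\lts\not\models\varphi$.
\item There is a chain $U$ with $\sinit\in\bad_U(\varphi)$.
\item For every $k$, there is a finite path $\pi$ from $\sinit$ such that $\cyl(\pi)$ is nonempty and $(\rho,k)\not\models\varphi$ for all $\rho\in\cyl(\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and take an initial run $\rho$ with $(\rho,|\states|)\not\models\varphi$. Its set of states $U$ is a chain, and Lem.~\ref{lem:project} gives $\sinit\in\bad_U(\varphi)$, which is (2). Lem.~\ref{lem:tour} shows that (2) implies (3); the cylinder is nonempty because every state of $U$ has a successor in $U$. Finally, (3) implies (1) by definition.
\end{proof}

\begin{lemma}\label{lem:upper}
Universal model checking for $\fpLTL$ is in $\conp$.
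\end{lemma}

\begin{proof}
By Prop.~\ref{prop:char}, one can certify $\lts\not\models\varphi$ by guessing $U\subseteq\states$ and checking that $U$ is a chain and that $\sinit\in\bad_U(\varphi)$. Both checks take polynomial time.
\end{proof}

The next lemma completes the proof of Thm.~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
Universal model checking for $\fpLTL$ is $\conp$-hard.
\end{lemma}

\begin{proof}
Let $\Phi$ be a 3-CNF formula over $x_1,\dots,x_n$. The system $\lts$ has layers $L_0=\{\sinit\}$ and $L_i=\{x_i,\overline{x_i}\}$ for $1\leq i\leq n$, with all transitions from $L_{i-1}$ to $L_i$. Each literal $\ell$ has a self-loop and is the only state labelled by a proposition $\alpha_\ell$. Let
\[
\varphi=\bigvee_{c\text{ clause of }\Phi}\ \bigwedge_{\ell\in c}\fpinf\lnot\alpha_\ell\ .
\]
Suppose that a valuation satisfies $\Phi$, and let $k\in\mathbb{N}$. Take the initial run that visits the true literals in order, spending $k+1$ positions in each and then remaining in the last. It violates $\fpinf\lnot\alpha_\ell$ for every true literal $\ell$, hence every disjunct of $\varphi$. So $\lts\not\models\varphi$.

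Suppose that $\Phi$ is unsatisfiable. An initial run visits at most one literal per layer, so some valuation makes all the visited literals true. This valuation falsifies a clause $c$. No literal of $c$ is visited, so the disjunct of $c$ holds with bound $0$. Hence $\lts\models\varphi$.
\end{proof}

\subsection{Expressiveness under the fairness assumption}

The second theorem of~\cite{BOTV24} needs no further work.

\begin{theorem}\label{thm:fair}
For $\varphi\in\fpLTL$, we have $\lts\asMod\varphi$ iff $\lts\models\varphi$. In particular, fair model checking for $\fpLTL$ is $\conp$-complete.
\end{theorem}

\begin{proof}
Clearly $\lts\models\varphi$ implies $\lts\asMod\varphi$. If $\lts\not\models\varphi$, then item (3) of Prop.~\ref{prop:char} gives, for every bound, a set of counterexamples of positive probability. Hardness carries over because every state in the system of Lem.~\ref{lem:lower} has a successor.
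\end{proof}

\section{Initialized systems}\label{sec:init}

Let $\fpLTLplus$ be the set of formulas obtained with $\lor$ and $\land$ from formulas $\fpinf\psi$, where $\psi\in\fpLTL$. An \emph{initialized} formula~\cite{BOTV24} has the form $\f\varphi$ with $\varphi\in\fpLTLplus$. Here $(\rho,k)\models\f\varphi$ if $(\rho[p..],k)\models\varphi$ for some $p$. For such formulas only the last component of a run matters, so there is no chain to guess.

\begin{theorem}\label{thm:init}
Universal and fair model checking of initialized formulas are both in $\poly$.
\end{theorem}

A component of $\states$ is \emph{bottom} if no transition leaves it. We use one standard fact about finite Markov chains~\cite[Chapter~10]{BK08}: almost every initial run enters a bottom component and contains every finite path of that component infinitely often as a factor.

The components of $\states$ and their sets of bad states can be computed in polynomial time. The theorem therefore follows from the next proposition.

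\begin{proposition}\label{prop:init}
Let $\varphi\in\fpLTLplus$. Call a component $K$ of $\states$ \emph{faulty} if it is reachable from $\sinit$ and $\bad_K(\varphi)\neq\emptyset$. Then $\lts\models\f\varphi$ iff no component is faulty, and $\lts\asMod\f\varphi$ iff no bottom component is faulty.
\end{proposition}

\begin{proof}
Every initial run $\rho$ has a suffix in some component $K$. If $K$ is not faulty, then by Lem.~\ref{lem:project} this suffix satisfies $\varphi$ with bound $|\states|$, so $(\rho,|\states|)\models\f\varphi$. For almost all runs, $K$ is a bottom component. This proves both ``if'' directions.

Conversely, let $K$ be faulty and let $k\in\mathbb{N}$. Apply Lem.~\ref{lem:tour} to the chain $K$ and a state of $\bad_K(\varphi)$, obtaining a path $\pi$ in $K$. On a run that contains $\pi$ infinitely often, $\varphi$ fails at infinitely many positions. By~\eqref{eq:window}, a formula of $\fpLTLplus$ that fails at some position also fails at all earlier ones. Such a run therefore violates $\f\varphi$ with bound $k$.

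Since $K$ is reachable and strongly connected, some initial run contains $\pi$ infinitely often. If $K$ is a bottom component, then it is entered with positive probability, and almost all runs that enter it contain $\pi$ infinitely often. As $k$ was arbitrary, this proves both ``only if'' directions.
\end{proof}

\section{Discussion and conclusion}

\paragraph{Where the hardness lies}
If $\states$ is itself a chain, then Lems.~\ref{lem:project} and~\ref{lem:tour} show that $\lts\models\varphi$ iff $\sinit\notin\bad_{\states}(\varphi)$, which is decidable in polynomial time. The hardness in Thm.~\ref{thm:main} thus comes from the choice among incomparable components, and not from the nesting of operators or the quantification over bounds. Lem.~\ref{lem:project} also shows that, whenever $\lts\models\varphi$, the bound $|\states|$ suffices: a counterexample for that bound would give item (2) of Prop.~\ref{prop:char}.

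\paragraph{Fair against universal model checking}
The question of a lower bound matching the $\conp$ procedure for initialized formulas was left open in~\cite{BOTV24}. By Thm.~\ref{thm:init}, there is none unless $\poly=\np$. The fair and universal problems are solved by the same test, applied respectively to the reachable bottom components and to all reachable components.

\paragraph{Future work}
Lem.~\ref{lem:tour} uses the freedom to choose every transition of the counterexample. It would be interesting to know whether chains have a useful counterpart in the two-player games proposed in~\cite{BOTV24}, where this freedom is lost.

\end{document}
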